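\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
{\bf {\LARGE Finite presentation of Poisson algebras\\[2mm] as Lie algebras}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
We show that the regular functions on an affine Poisson variety with finitely many symplectic leaves form a finitely presented Lie algebra. This covers every affine variety with symplectic singularities, and in particular the invariant ring of every finite subgroup of $Sp(V)$. For an arbitrary affine Poisson algebra $A$, we prove that $A$ is finitely generated as a Lie algebra if and only if $A/\{A,A\}$ is finite-dimensional. The method also shows that the Lie algebras of volume preserving, symplectic and contact vector fields on smooth affine varieties are finitely presented.
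\end{abstract}

\section{Introduction}\label{1}
All vector spaces, algebras and varieties below are defined over $\C$. An {\em affine Poisson algebra} is a finitely generated commutative algebra $A$ with a Lie bracket $\{-,-\}$ which is a derivation in each argument. We say that $A$ has {\em finitely many symplectic leaves} if $(\mathrm{Spec}\,A)_{\mathrm{red}}$ is a finite union of smooth locally closed subvarieties whose tangent spaces are spanned by the Hamiltonian vector fields. By Kaledin \cite{K}, this holds for affine varieties with symplectic singularities in the sense of \cite{Be}. Examples are the quotients $V/G$ by finite groups $G\subset Sp(V)$, and nilpotent cones with their Slodowy slices.

Let us forget the multiplication and regard $A$ as a Lie algebra. Is it finitely generated, and do finitely many relations suffice? Finiteness questions for this Lie algebra go back to Alev and Farkas \cite{AF}, who considered $A=\C[V]^G$. A necessary condition for finite generation is that the abelianization $HP_0(A)=A/\{A,A\}$ be finite-dimensional. For $\C[V]^G$ this was conjectured in \cite{AF} and proved in \cite{BEG}. Etingof and Schedler \cite{ES} extended it to all $A$ with finitely many symplectic leaves. The earlier results on generators and relations which are closest to ours are these.\\
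$\bullet$ (Graded case) A positively graded Lie algebra is generated by any graded complement of its commutator, so \cite{ES} gives finite generation whenever $A$, up to constants, is of this kind.\\
$\bullet$ (Affine spaces) Defining relations for the graded Lie algebras of Cartan type are studied in \cite{LP}. The Lie algebra $\C[x,y]$ has two generators, see \cite{AA}.\\
$\bullet$ (All vector fields) Bouaziz \cite{Bo} recently proved that the Lie algebra of all vector fields on a smooth affine variety is finitely generated.

A general Poisson variety has no grading, and its Hamiltonian vector fields do not form a module over the functions. Our aim is to answer both questions without either of these structures, and with no restriction on the singularities.

\begin{thm}\label{main}
An affine Poisson algebra with finitely many symplectic leaves is finitely presented as a Lie algebra.
\end{thm}

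For finite generation we obtain a necessary and sufficient condition, valid for any number of leaves.

\begin{thm}\label{gen}
Let $A$ be an affine Poisson algebra.\\
(1) The Lie algebra $A$ is finitely generated if and only if $\dim HP_0(A)<\infty$.\\
(2) If the Poisson structure vanishes at only finitely many points of $\mathrm{Spec}\,A$, then the Lie algebra $\{A,A\}$ is finitely generated.
\end{thm}

Part (2) applies to every simple affine Poisson algebra. It is a Poisson counterpart of Herstein's problem on the finite generation of $[B,B]$ for an associative algebra $B$ (cf. \cite{AAJZ}). Our arguments also treat the three geometric structures in Cartan's list.

\begin{thm}\label{cartan}
Let $X$ be a smooth affine variety with an algebraic volume form, symplectic form or contact distribution. Then the Lie algebra of algebraic vector fields preserving this structure is finitely presented.
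\end{thm}

Here is an outline of the proofs. In Section \ref{2} we parametrize a Lie algebra $L$ by linear maps $\varphi:\C[x_1,\dots,x_n]\to L$ which form a finitely generated module $\G$ over the Weyl algebra. This is a concrete form of the Lie$^*$ algebras of Beilinson and Drinfeld \cite{BD}. If $\chi$ lies in the commutator of $\G$, then $\chi(ab)$ is a sum of brackets $[\varphi(a),\psi(b)]$. Thus an element of degree $d$ is expressed by elements of degree about $d/2$. In Section \ref{3} we show that, when $L/[L,L]$ is finite-dimensional, this halving can be iterated up to an error supported at finitely many points. Theorem \ref{gen} follows.

Relations are treated in two stages. Suppose that the multiplication table of $L$ holds up to a large degree $d$ in another Lie algebra. In \S\ref{4.1} we look at the failure of the linear relations among brackets $[\varphi(a),\psi(b)]$ when $a$ and $b$ have degree slightly above $d/2$. We show that this failure satisfies a holonomic system of differential equations. The holonomicity comes from the symbol argument of \cite{ES}, applied to pairs of points. A $b$-function then turns the system into a recursion on the degree, which forces the failure to vanish (Proposition \ref{persist}). In \S\ref{4.2} we use this to extend the table from degree $d$ to degree $d+1$.
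\\

\noindent
\underline{Convention}\\
We put $R=\C[x_1,\dots,x_n]$ and write $R_d$ for the polynomials of degree at most $d$, where $d$ is a real number. The Weyl algebra of $R$ is denoted by $D$, and modules over $D$ or $D\otimes D$ are right modules. An ideal of $R$ is {\em cofinite} if it has finite codimension. Such an ideal contains a nonconstant monic $q_j\in\C[x_j]$ for each $j$. Division by these polynomials writes any $a\in R_d$ as
\begin{equation}\label{div}
a=r+\sum_j q_ja_j,\qquad a_j\in R_d,\quad \deg r\le\sum_j\deg q_j .
\end{equation}

\section{Lie algebras as modules over the Weyl algebra}\label{2}

For a vector space $V$, the space $\Hom(R,V)$ of linear maps is a $D$-module by $\varphi P=\varphi\circ P$. We identify bilinear maps $R\times R\to V$ with linear maps on $R\otimes R=\C[x,y]$. They form a $D\otimes D$-module. Let $\mathfrak d=(x_1-y_1,\dots,x_n-y_n)$. A bilinear map is {\em local} if it vanishes on a power of $\mathfrak d$.

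By Taylor's formula, the map
\begin{equation}\label{taylor}
R^{\otimes k}\to\bigoplus_{|\alpha_1|+\dots+|\alpha_{k-1}|<N}R,\qquad
a_1\otimes\dots\otimes a_k\mapsto(\partial^{\alpha_1}a_1\cdots\partial^{\alpha_{k-1}}a_{k-1}\cdot a_k)
\end{equation}
is surjective, and for $k=2$ its kernel is $\mathfrak d^N$. Hence a local map has a unique finite expansion
\begin{equation}\label{exp}
B(a,b)=\sum_\alpha\chi_\alpha(\partial^\alpha a\cdot b),\qquad \chi_\alpha\in\Hom(R,V).
\end{equation}
For a submodule $\cC\subset\Hom(R,V)$, let $\Delta_*\cC$ be the space of local maps whose coefficients $\chi_\alpha$ lie in $\cC$. We also set $(\Delta\chi)(a,b)=\chi(ab)$. The next lemma is Kashiwara's equivalence for the diagonal, in the elementary form that we need.

\begin{lem}\label{kash}
(1) $\Delta_*\cC$ is the $D\otimes D$-module generated by the maps $\Delta\chi$, $\chi\in\cC$. In particular it is stable under exchanging the two arguments.\\
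(2) Every $D\otimes D$-module $\mathcal Q$ of local maps equals $\Delta_*\cC$ for a unique submodule $\cC$.
\end{lem}

{\em Proof.} (1) The Leibniz rule shows that $\Delta_*\cC$ is a module. For $1\otimes\partial_i$ one uses $\partial^\alpha a\cdot\partial_ib=\partial_i(\partial^\alpha a\cdot b)-\partial_i\partial^\alpha a\cdot b$. It is spanned by the maps $(\Delta\chi)(\partial^\alpha\otimes1)$.

(2) Put $\cC=\{\chi\mid\Delta\chi\in\mathcal Q\}$. This is a submodule, because $\Delta(\chi x_i)=(\Delta\chi)x_i$ and $\Delta(\chi\partial_i)=(\Delta\chi)(\partial_i\otimes1+1\otimes\partial_i)$. Let $B\in\mathcal Q$ be as in (\ref{exp}), and take $\alpha$ of maximal length with $\chi_\alpha\ne0$. Then $B\cdot(x-y)^\alpha=\alpha!\,\Delta\chi_\alpha$, so $\chi_\alpha\in\cC$. We subtract this term from $B$ and repeat.
\qed

\vspace{3mm}

Let $L$ be a Lie algebra. For $\varphi,\psi\in\Hom(R,L)$ we denote by $[\varphi,\psi]$ the bilinear map $(a,b)\mapsto[\varphi(a),\psi(b)]$. For a submodule $\cA$ we put $|\cA|=\{\varphi(1)\mid\varphi\in\cA\}$. This subspace contains all values of all elements of $\cA$.

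\begin{dfn}
A model of $L$ is a finitely generated $D$-submodule $\G\subset\Hom(R,L)$ such that $|\G|=L$ and $[\varphi,\psi]\in\Delta_*\G$ for all $\varphi,\psi\in\G$.
\end{dfn}

Since $D$ is noetherian, all submodules of a model $\G$ are finitely generated. For submodules $\cA,\cB\subset\G$, the maps $[\varphi,\psi]$ with $\varphi\in\cA$ and $\psi\in\cB$ span a $D\otimes D$-module. By Lemma \ref{kash} it equals $\Delta_*[\cA,\cB]$ for a submodule $[\cA,\cB]=[\cB,\cA]$ of $\G$. This submodule is generated by the coefficients of the maps $[\varphi,\psi]$, and each $\chi\in[\cA,\cB]$ satisfies a formula
\begin{equation}\label{split}
\chi(ab)=\sum_s[\varphi_s(a),\psi_s(b)]\qquad(a,b\in R)
\end{equation}
with finitely many $\varphi_s\in\cA$ and $\psi_s\in\cB$. In particular $|[\cA,\cB]|=[|\cA|,|\cB|]$, and $[\G,\G]$ is a model of $[L,L]$. For $u=\varphi(1)\in|\cA|$ and $\psi\in\cB$, the map $\mathrm{ad}(u)\circ\psi$ is the coefficient $\chi_0$ of $[\varphi,\psi]$, so it lies in $[\cA,\cB]$.

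Our examples arise as follows. Let $A$ be a quotient of $R$ and $\Lambda$ a finitely generated $A$-module. The differential operators $R\to\Lambda$, that is, the finite sums of maps $a\mapsto(Pa)v$ with $P\in D$ and $v\in\Lambda$, form a finitely generated module $\Diff(\Lambda)\cong\Lambda\otimes_RD$. We call $\Lambda$ a {\em local Lie algebra} if it carries a Lie bracket such that, for all $u,v\in\Lambda$, there is a finite expansion
$$[au,bv]=\sum_{\alpha,\beta}\partial^\alpha a\,\partial^\beta b\,w_{\alpha\beta}\qquad(a,b\in R)$$
with $w_{\alpha\beta}\in\Lambda$. Then $\Diff(\Lambda)$ is a model of $\Lambda$ by Lemma \ref{kash} (1). An affine Poisson algebra is a local Lie algebra, since $\{a,b\}=\sum\partial_ia\,\partial_jb\,\{x_i,x_j\}$.

For a $D$-module $M$ we put $h(M)=M\otimes_DR=M/\sum_iM\partial_i$. Evaluation at $1$ gives a surjection $h(\G)\to L$, which is bijective for $\G=\Diff(\Lambda)$.

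Recall that a finitely generated module $M$ over the Weyl algebra of $\C[z_1,\dots,z_\nu]$ is {\em holonomic} if its characteristic variety has dimension at most $\nu$. This property is stable under extensions. We will use two standard facts about a holonomic module $M$.\\
(H1) The spaces $\mathrm{Tor}_i(M,\C[z])$ are finite-dimensional (Bernstein, see \cite[Chapter 1]{Bj}).\\
(H2) Each element of $M$ is killed by an operator $\mathsf b(\sum z_i\partial_i)+Q$, where $\mathsf b$ is a nonzero polynomial and $Q$ is a linear combination of operators $z^\alpha\partial^\gamma$ with $|\alpha|<|\gamma|$. This is the existence of the $b$-function for the weight $(-1,\dots,-1)$ \cite[\S5.1]{SST}, transposed to right modules.

\section{Finite generation}\label{3}

Throughout this section $\G$ is a model of a Lie algebra $L$. Besides proving Theorem \ref{gen}, we prepare the reduction used in Section \ref{4}.

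\subsection{Comparison of submodules}\label{3.1}

For a submodule $\cC\subset\G$, let $\cC^+$ be the set of $\chi\in\G$ such that $\chi J\subset\cC$ for some cofinite ideal $J$. It is a submodule, since $\chi J\subset\cC$ implies $\chi\partial_iJ^2\subset\cC$. Ideals of $R$ are finitely generated, so $(\cC^+)^+=\cC^+$. We write $\cA\preceq\cC$ if $\cA\subset\cC^+$. This relation is transitive. By applying the definition to generators of $\cA$, we see that it forces $|\cA|\cap|\cC|$ to have finite codimension in $|\cA|$.

\begin{lem}\label{compare}
If $|\cA|$ has finite codimension in $L$, then $[\G,\cB]\preceq[\cA,\cB]$ for every submodule $\cB$. Consequently $[\G,\G]\preceq[\cA,\cA]$.
\end{lem}

{\em Proof.} Put $\cC=[\cA,\cB]$. Take $\varphi\in\G$ and $\psi\in\cB$, and let $\chi_\alpha$ be the coefficients of $[\varphi,\psi]$. We must show that they lie in $\cC^+$. Consider
$$T:R\to\G/\cC^+,\qquad T(a)=\mathrm{ad}(\varphi(a))\circ\psi=\sum_\alpha\chi_\alpha\cdot(\partial^\alpha a).$$
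It vanishes on $\varphi^{-1}(|\cA|)$, so it has finite rank. Suppose that some $\chi_\alpha$ is not in $\cC^+$, and choose such an $\alpha$ of maximal length. Replacing $T$ by $a\mapsto T(x_ia)-T(a)x_i$ keeps the rank finite. Doing this $\alpha_i$ times for each $i$, we find that $a\mapsto\alpha!\,\chi_\alpha a$ has finite rank. Its kernel is then a cofinite ideal, so $\chi_\alpha\in(\cC^+)^+=\cC^+$, a contradiction.

For the last claim, we have $[\G,\G]\preceq[\cA,\G]=[\G,\cA]\preceq[\cA,\cA]$.
\qed

\subsection{The criterion}\label{3.2}

\begin{prop}\label{crit}
A Lie algebra $L$ with a model is finitely generated if and only if $\dim L/[L,L]<\infty$.
\end{prop}

{\em Proof.} Necessity is clear. For the converse it is enough to show that $[L,L]$ is finitely generated. Put $\cA=[\G,\G]$. Lemma \ref{compare} gives $\cA\preceq[\cA,\cA]$. Let $\chi_1,\dots,\chi_m$ generate $\cA$, and set $V_d=\sum_i\chi_i(R_d)$. These finite-dimensional spaces exhaust $[L,L]$. Choose nonconstant monic $q_j\in\C[x_j]$ with $\chi_iq_j\in[\cA,\cA]$ for all $i,j$. By (\ref{split}) there is a constant $c$ such that
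$$\chi_i(q_jab)\in[V_{e+c},V_{e+c}]\qquad\text{for all $e$ and all }a,b\in R_e.$$
A monomial of degree at most $d$ is a product of two monomials of degree at most $d/2+1$. After enlarging $c$, we therefore obtain from (\ref{div}) that
$$V_d\subset V_c+[V_{d/2+c},V_{d/2+c}]$$
for all $d$. By induction on $d$, the space $V_{2c+2}$ generates $[L,L]$.
\qed

\vspace{3mm}

{\em Proof of Theorem \ref{gen}}\\
Part (1) is Proposition \ref{crit} for the model $\Diff(A)$.

For (2), the Lie algebra $L=\{A,A\}$ has a model, so we need $\dim L/[L,L]<\infty$. Let $W$ be a finite-dimensional subspace generating the commutative algebra $A$. The identity $\{ab,c\}=\{a,bc\}+\{b,ac\}$ shows that
$$\mu:W\otimes A\to L,\qquad v\otimes a\mapsto\{v,a\}$$
is surjective. If $f,g\in\{v,A\}$, then also $vf,vg\in\{v,A\}$, and hence
$$\{v,fg\}=\{vf,g\}-\{f,vg\}\in[L,L].$$
Moreover
$$\{v,w\}^2a=\{v,wa\}\{v,w\}-\tfrac12\{v,a\}\{v,w^2\}.$$
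Thus $\mu(M)\subset[L,L]$, where $M$ is the $A$-submodule generated by the elements $v\otimes\{v,w\}^2$ with $v,w\in W$. Let $t$ be a point at which the Poisson structure is nonzero. For a suitable $w$, the vectors $v$ with $\{v,w\}(t)\ne0$ span $W$. By Nakayama's lemma, $(W\otimes A)/M$ is therefore supported on a finite set. Hence it is finite-dimensional, and so is $L/[L,L]$.
\qed

\begin{rem}
The condition in Theorem \ref{gen} (1) does not imply that the leaves are finite in number. For example, $\C[p,q,z]$ with $\{p,q\}=1$ and $z$ central has $HP_0=0$.
\end{rem}

\subsection{Anchors and characteristic varieties}\label{3.3}

Let $\Lambda$ be a local Lie algebra over $A$, and let $X\subset\C^n$ be the set of closed points of $\mathrm{Spec}\,A$. An {\em anchor} is a differential operator $\Lambda\to\mathrm{Der}(A)$, $u\mapsto\xi_u$, such that
$$[u,av]=a[u,v]+\xi_u(a)v\qquad(u,v\in\Lambda,\ a\in A).$$
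For a Poisson algebra we take $\xi_u=\{u,-\}$.

\begin{dfn}\label{adm}
Let $L$ be a Lie subalgebra of a local Lie algebra $\Lambda$ with an anchor. A model $\G\subset\Diff(\Lambda)$ of $L$ is admissible if\\
(a) $X$ is a finite union of smooth locally closed subvarieties $S$ such that $T_tS\subset\{\xi_u(t)\mid u\in L\}$ for all $t\in S$, and\\
(b) the kernel of $h(\G)\to L$ is finite-dimensional.
\end{dfn}

For $u\in L$, let $\theta_u$ be the endomorphism $\varphi\mapsto\mathrm{ad}(u)\circ\varphi$ of the module $\G$. We use the same letter for $\theta_u\otimes1+1\otimes\theta_u$ on $\G\otimes_\C\G$. The following argument is taken from the proof of the holonomicity theorem in \cite[\S3]{ES}.

\begin{lem}\label{symbol}
Let $k=1$ or $2$, and let $M_0\subset M\subset\G^{\otimes k}$ be submodules with $\theta_uM\subset M_0$ for all $u\in L$. Then every point $(t_\nu,\eta_\nu)_{1\le\nu\le k}$ of the characteristic variety of $M/M_0$ satisfies
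$$t_\nu\in X\quad\text{and}\quad\sum_{\nu}\langle\xi_u(t_\nu),\eta_\nu\rangle=0\quad\text{for all }u\in L.$$
\end{lem}

{\em Proof.} Each element of $\Diff(\Lambda)$ is killed by a power of the ideal of $X$, whence $t_\nu\in X$. Lift $\xi_u$ to a derivation of $R$. For $\varphi(a)=(Pa)v$ we have
$$[u,\varphi(a)]-\varphi(\xi_ua)=([\xi_u,P]a)v+(Pa)[u,v],$$
and the right-hand side has order at most that of $P$. The filtration by order is a good filtration of $\Diff(\Lambda)^{\otimes k}$, and it induces a good filtration $F$ of $M$. Let $\xi$ be the sum of the copies of $\xi_u$ in the $k$ factors. For $m\in F_lM$ we obtain $m\xi\in\theta_um+F_lM\subset M_0+F_lM$. So the symbol of $\xi$ kills $\mathrm{gr}(M/M_0)$.
\qed

\begin{lem}\label{reduce}
Let $\G$ be an admissible model of $L$. Then $\dim L/[L,L]<\infty$, and $\G'=[\G,\G]$ is an admissible model of $[L,L]$ satisfying $\G'\preceq[\G',\G']$.
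\end{lem}

{\em Proof.} By Lemma \ref{symbol} and (a), the characteristic variety of $\G/\G'$ lies in the union of the conormal bundles of the subvarieties $S$. Thus $\G/\G'$ is holonomic. In the exact sequence
$$\mathrm{Tor}_1^D(\G/\G',R)\to h(\G')\to h(\G)\to h(\G/\G')\to0,$$
the first and the last space are finite-dimensional by (H1). This gives $\dim L/[L,L]<\infty$ and condition (b) for $\G'$. Lemma \ref{compare} gives $\G'\preceq[\G',\G']$.

It remains to check (a). Let $Z$ be the set of $t\in X$ at which $[L,L]$ yields fewer tangent vectors than $L$. For $t\in Z$, choose a covector $\eta$ such that $\lambda_t(u)=\langle\xi_u(t),\eta\rangle$ is a nonzero functional on $L/[L,L]$. For each $\varphi\in\G$, the functional $\lambda_t\circ\varphi$ kills a power of the maximal ideal of $t$. By the Chinese remainder theorem, the $\lambda_t$ are linearly independent. So $Z$ is finite, and we make its points separate strata.
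\qed

\begin{rem}
For $\Lambda=\mathrm{Der}(A)$ with $A$ smooth, Lemma \ref{reduce} and Proposition \ref{crit} recover \cite[Theorem 1.1]{Bo}.
\end{rem}

\section{Finite presentation}\label{4}

Theorems \ref{main} and \ref{cartan} will be deduced, at the end of \S\ref{4.2}, from one general statement.

\begin{thm}\label{fp}
A Lie algebra $L$ with an admissible model $\G$ is finitely presented.
\end{thm}

A Lie algebra with a finitely presented ideal of finite codimension is finitely presented. By Lemma \ref{reduce}, we may therefore assume from now on that
\begin{equation}\label{perfect}
\G\preceq[\G,\G].
\end{equation}

\subsection{Relations among brackets persist beyond degree $d$}\label{4.1}

Fix generators $\varphi_1,\dots,\varphi_m$ of $\G$. Let $\F=\bigoplus_ie_iD$ be a free module, and let $f\mapsto\bar f$ be the surjection $\F\to\G$ with $\bar e_i=\varphi_i$. A {\em system} is an $m$-tuple $\sigma=(\sigma_1,\dots,\sigma_m)$ of linear maps from $R$ to some Lie algebra $\mathfrak L$. It determines a homomorphism $\F\to\Hom(R,\mathfrak L)$, $f\mapsto f^\sigma$, with $e_i^\sigma=\sigma_i$.

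We need formal expressions which can be evaluated on every system. A {\em simple term} in variables $a_\nu$ $(\nu\in I)$ is an expression $f(\prod_{\nu\in I}P_\nu a_\nu)$ with $f\in\F$ and $P_\nu\in D$. A {\em term} is a simple term or a bracket of two terms in disjoint nonempty sets of variables. A {\em form} $E$ is a linear combination of terms in the same variables. Each system $\sigma$ turns it into a multilinear map $E^\sigma$. We call $E$ an {\em identity} if it vanishes for the system $(\varphi_1,\dots,\varphi_m)$.

We fix finitely many basic identities. Let $r_1,r_2,\dots$ be a finite set of generators of the kernel of $\F\to\G$. Let $f_{ij\alpha}\in\F$ lift the finitely many nonzero coefficients of $[\varphi_i,\varphi_j]$. We put
$$S_l(a)=r_l(a),\qquad T_{ij}(a,b)=[e_i(a),e_j(b)]-\sum_\alpha f_{ij\alpha}(\partial^\alpha a\cdot b).$$
We say that $\sigma$ satisfies $S(p)$ if all $S_l^\sigma$ vanish on $R_p$, and that it satisfies $T(p,q)$ if all $T_{ij}^\sigma$ vanish on $R_p\times R_q$. We call $\sigma$ {\em $d$-good} if it satisfies $S(d)$ and all $T(p,q)$ with $p+q\le d$.

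Below, ``for large $d$'' means that $d$ exceeds a bound which depends on the finitely many forms under discussion, but not on $\mathfrak L$ or $\sigma$. The same applies to the constants $c$ and $N$.

\begin{lem}\label{rewrite}
For each identity $E(a_1,\dots,a_k)$ there is a constant $c$ with the following property. Let $n_1,\dots,n_k\ge0$ and write $n_I=\sum_{\nu\in I}n_\nu$. Suppose that $\sigma$ satisfies $S(n_1+\dots+n_k+c)$, and satisfies $T(n_I+c,n_J+c)$ whenever $I$ and $J$ index the variables on the left and right of a bracket in $E$. Then $E^\sigma$ vanishes on $R_{n_1}\times\dots\times R_{n_k}$.

In particular, if $\sigma$ is $d$-good, then $E^\sigma$ vanishes on arguments of total degree at most $d-2c$.
\end{lem}

{\em Proof.} Starting from the innermost brackets, we use the $T_{ij}$ to replace each bracket of simple terms by a sum of simple terms. By the Leibniz rule, the result can be written as
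$$\sum_\alpha f_\alpha(\partial^{\alpha_1}a_1\cdots\partial^{\alpha_{k-1}}a_{k-1}\cdot a_k),\qquad f_\alpha\in\F.$$
This is again an identity, so $\bar f_\alpha=0$ by the surjectivity of (\ref{taylor}). Hence $f_\alpha\in\sum_lr_lD$, and the sum vanishes by the $S_l$. The whole procedure involves finitely many differential operators, depending only on $E$. They raise degrees by a bounded amount.
\qed

\vspace{3mm}

We now go beyond the total degree $d$. The first step is modelled on Dong's lemma for formal distributions (cf. \cite{Ka}).

\begin{lem}\label{local}
Let $f,g\in\F$ with $\bar f\in[\G,\G]$. There is $N$ such that, for large $d$ and every $d$-good $\sigma$, the map $[f^\sigma,g^\sigma]$ kills $(x-y)^\beta a(x)b(y)$ whenever $|\beta|=N$ and $a,b\in R_{0.65d}$.
\end{lem}

{\em Proof.} By (\ref{split}), there is an identity $f(a'a'')-\sum_s[f_s(a'),g_s(a'')]$. Lemma \ref{rewrite} and the Jacobi identity give, for $a',a''\in R_{0.34d}$ and any $b$,
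$$[f^\sigma(a'a''),g^\sigma(b)]=\sum_s\big[[f_s^\sigma(a'),g^\sigma(b)],g_s^\sigma(a'')\big]+\sum_s\big[f_s^\sigma(a'),[g_s^\sigma(a''),g^\sigma(b)]\big].$$
We regard both sides as linear maps on $R^{\otimes3}=\C[x',x'',y]$. Choose $N_0$ such that all $[\bar f_s,\bar g]$ and $[\bar g_s,\bar g]$ vanish on $\mathfrak d^{N_0}$, and put $N=2N_0$.

We may assume that $a$ is a monomial. Write $a=a'a''$ with $a',a''\in R_{0.33d}$, and $\beta=\beta'+\beta''$ with $|\beta'|=|\beta''|=N_0$. Evaluate the equality above on
$$(x'-y)^{\beta'}(x''-y)^{\beta''}a'(x')a''(x'')b(y).$$
The left-hand side becomes the value in question. On the right-hand side, the inner brackets become values of the identities $[f_s,g]\cdot(x'-y)^{\beta'}$ and $[g_s,g]\cdot(x''-y)^{\beta''}$ on arguments of total degree at most $0.98d+N_0$. They vanish by Lemma \ref{rewrite}.
\qed

\vspace{3mm}

An element $\sum f_s\otimes g_s$ of $\F\otimes\F$ will be read as the form $\sum[f_s(a),g_s(b)]$. For $E\in\G\otimes\G$ we choose a lift to $\F\otimes\F$ and write $E^\sigma$ for its value. If $d$ is large and $\sigma$ is $d$-good, any two given lifts agree on $R_{0.9d}\times R_{0.9d}$, so the choice will not matter. Let
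$$\K=\Big\{\sum\psi_s\otimes\psi'_s\in\G\otimes\G\ \Big|\ \sum[\psi_s,\psi'_s]=0\Big\}$$
be the $D\otimes D$-module of relations among brackets. It is finitely generated. Let $\K_0$ consist of those $E\in\K$ for which there is $c$ such that
$$E^\sigma=0\ \text{ on }\ R_{0.53d-c}\times R_{0.53d-c}$$
for large $d$ and all $d$-good $\sigma$. Differential operators raise degrees by a bounded amount, so $\K_0$ is a submodule. Finally we set $\K'=\K\cap([\G,\G]\otimes\G)$. By the Jacobi identity, $\K$ and $\K'$ are stable under all $\theta_u$.

\begin{lem}\label{central}
We have $\theta_u\K'\subset\K_0$ for every $u\in L$.
\end{lem}

{\em Proof.} Let $E\in\K'$ have a lift $\sum f_s\otimes g_s$ with $\bar f_s\in[\G,\G]$, and write $u=\bar f(1)$ with $f\in\F$. Consider
$$\Phi(w,a,b)=[f^\sigma(w),E^\sigma(a,b)]$$
as a linear map on $\C[z,x,y]$. We apply the Jacobi identity and then expand the inner brackets by Lemma \ref{rewrite}. For $w\in R_{0.1d}$ and $a,b\in R_{0.54d}$ this gives
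\begin{equation}\label{Phi}
\Phi(w,a,b)=\sum_{s,\alpha}[f_{s\alpha}^\sigma(\partial^\alpha w\cdot a),g_s^\sigma(b)]+\sum_{s,\alpha}[f_s^\sigma(a),g_{s\alpha}^\sigma(\partial^\alpha w\cdot b)].
\end{equation}
Here $f_{s\alpha}$ and $g_{s\alpha}$ lift the coefficients of $[\bar f,\bar f_s]$ and $[\bar f,\bar g_s]$, and $|\alpha|<N_0$ for some $N_0$. In particular $\Phi(1,a,b)=(\theta_uE)^\sigma(a,b)$.

Let $N_1$ be the largest of the integers given by Lemma \ref{local} for the pairs $(f_s,g_{s\alpha})$, and put $N=N_0+N_1$. We claim that
\begin{equation}\label{kill}
\Phi\big((x-z)^\beta w(z)a(x)b(y)\big)=0\qquad(|\beta|=N,\ w\in R_{0.08d},\ a,b\in R_{0.53d}).
\end{equation}
The first sum in (\ref{Phi}) kills this polynomial because $N\ge N_0$. For the second sum, expand $(x-z)^\beta$ into products $(x-y)^{\beta'}(y-z)^{\beta''}$ with $\beta'+\beta''=\beta$. Those with $|\beta''|\ge N_0$ are killed for the same reason. The others have $|\beta'|\ge N_1$. They contribute values of $[f_s^\sigma,g_{s\alpha}^\sigma]$ on products of $(x-y)^{\beta'}$ with polynomials of degree at most $0.53d$ in $x$ and at most $0.61d+N$ in $y$. These values vanish by Lemma \ref{local}, which proves (\ref{kill}).

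Now let $a,b\in R_{0.53d}$ be monomials. Write $a=a'a''$ with $\deg a'\le0.08d$ and $\deg a''\le0.46d$. We move the factor $a'$ to the variable $z$ by Taylor's formula:
$$a(x)b(y)=\sum_\beta\frac1{\beta!}(x-z)^\beta(\partial^\beta a')(z)\,a''(x)b(y).$$
Each summand has degree at most $\deg a'$ in $z$ and at most $\deg a$ in $x$. So $\Phi$ kills the summands with $|\beta|\ge N$, by (\ref{kill}). The other summands have total degree at most $0.99d+N$ in $x$ and $y$. In that range $E^\sigma$ itself vanishes, by Lemma \ref{rewrite}. Therefore $\Phi(1,a,b)=0$.
\qed

\begin{lem}\label{holo}
The $D\otimes D$-module $\K/\K_0$ is holonomic.
\end{lem}

{\em Proof.} By (\ref{perfect}), the module $\G/[\G,\G]$ is supported on a finite set $\Sigma\subset\C^n$. Lemma \ref{local} and skew-symmetry show that $(\psi\otimes\psi')\mathfrak d^N\subset\K_0$ for some $N$, as soon as one of $\psi,\psi'$ lies in $[\G,\G]$. Hence $(\G\otimes\G)/\K_0$ is supported on the union of the diagonal and $\Sigma\times\Sigma$.

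The module $\K/\K'$ is supported on $\Sigma\times\C^n$. Thus $\K/(\K'+\K_0)$ is supported on the finite set $\Sigma\times\Sigma$, and so it is holonomic.

It remains to treat $\K'/(\K'\cap\K_0)$, to which Lemma \ref{symbol} applies by Lemma \ref{central}. The part of its characteristic variety over $\Sigma\times\Sigma$ has dimension at most $2n$. At any other point we have $t_1=t_2\in S$ for one of the subvarieties $S$ in Definition \ref{adm}, and $\eta_1+\eta_2$ is conormal to $S$. These points form a set of dimension at most $\dim S+(2n-\dim S)=2n$.
\qed

\begin{prop}\label{persist}
There is $0<\ep\le0.001$ with the following property. For each $E\in\K$, for large $d$ and every $d$-good $\sigma$, we have $E^\sigma(a,b)=0$ for all $a,b\in R_{(1/2+5\ep)d}$.
\end{prop}

{\em Proof.} First let $E$ run over a finite set of generators of $\K$. By Lemma \ref{holo} and (H2), for each of them there are $\mathsf b$ and $Q$ such that
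\begin{equation}\label{rec}
\mathsf b(\deg\mu)\,E^\sigma(\mu)=-E^\sigma(Q\mu)
\end{equation}
for all monomials $\mu\in\C[x,y]$ whose degrees in $x$ and in $y$ are at most $0.53d-c$. The operators $Q$ strictly lower the total degree. They raise the degrees in $x$ and in $y$ by at most some $\kappa\ge1$. Put $\ep=1/(1000\kappa)$.

After enlarging $c$, Lemma \ref{rewrite} shows that $E^\sigma$ kills the monomials of total degree at most $d-c$. For large $d$, the polynomials $\mathsf b$ have no integer root above $d-c$. Start with a monomial whose two degrees are at most $(1/2+6\ep)d$. At most $12\ep d+c+1$ applications of (\ref{rec}) bring the total degree down to $d-c$. Meanwhile the two degrees stay below
$$(1/2+6\ep)d+\kappa(12\ep d+c+1)\le0.518d+\kappa(c+1),$$
so (\ref{rec}) remains applicable. Hence $E^\sigma$ vanishes on $R_{(1/2+6\ep)d}\times R_{(1/2+6\ep)d}$.

An arbitrary element of $\K$ is obtained from the generators by fixed differential operators, and the assertion follows for large $d$.
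\qed

\subsection{$L$ is finitely presented}\label{4.2}

We fix $\ep$ as in Proposition \ref{persist} and abbreviate $d_k=(1/2+k\ep)d$. The plan is to use brackets to redefine $\sigma$ in degrees near $d$.

\begin{prop}\label{extend}
For large $d$ and every $d$-good system $\sigma$ in $\mathfrak L$, there is a $(d+1)$-good system $\sigma'$ in $\mathfrak L$ which agrees with $\sigma$ on $R_{0.9d}$. If $\pi:\mathfrak L\to L$ is a homomorphism with $\pi\sigma_i=\varphi_i$ for all $i$, then also $\pi\sigma'_i=\varphi_i$.
\end{prop}

{\em Proof.} By (\ref{perfect}) we can choose nonconstant monic $p_j\in\C[x_j]$ with $\varphi_ip_j\in[\G,\G]$ for all $i,j$. By (\ref{split}) there are $\Pi_{ij}\in\F\otimes\F$ such that $e_i(p_jab)-\Pi_{ij}(a,b)$ is an identity. The forms
\begin{equation}\label{two}
\Pi_{ij}(x_ka,b)-\Pi_{ij}(a,x_kb)\quad\text{and}\quad\Pi_{ij}(p_ka,b)-\Pi_{ik}(p_ja,b)
\end{equation}
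lift elements of $\K$. So their values for $\sigma$ vanish on $R_{d_5}\times R_{d_5}$.

Two factorizations of a monomial into two factors of degree at most $d_4$ can be joined by moving one variable at a time, with all degrees at most $d_4+1$. The first form in (\ref{two}) therefore shows that
$$\Pi_{ij}^\sigma(a,b)=\tau_{ij}(ab)\qquad(a,b\in R_{d_4})$$
for linear maps $\tau_{ij}$ on $R_{2\lfloor d_4\rfloor}$. The second gives $\tau_{ij}(p_kq)=\tau_{ik}(p_jq)$ for $q\in R_{(1+7\ep)d}$.

The polynomials $p^\gamma x^\alpha=\prod_jp_j^{\gamma_j}x_j^{\alpha_j}$ with $\alpha_j<\deg p_j$ form a basis of $R$ compatible with the filtration by degree. If $\gamma\ne0$ and $\deg(p^\gamma x^\alpha)\le(1+7\ep)d$, we put
$$\sigma'_i(p^\gamma x^\alpha)=\tau_{ij}(p^\gamma x^\alpha/p_j)$$
for any $j$ with $\gamma_j>0$. We have just seen that the choice of $j$ is irrelevant. On the other basis elements we let $\sigma'_i$ agree with $\sigma_i$. Then
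\begin{equation}\label{new}
\sigma_i'(p_jab)=\Pi_{ij}^\sigma(a,b)\qquad(a,b\in R_{d_3}).
\end{equation}
Lemma \ref{rewrite}, applied to $e_i(p_jab)-\Pi_{ij}(a,b)$, shows that $\sigma'=\sigma$ on $R_{0.9d}$. The assertion about $\pi$ holds because this form is an identity. We verify in three steps that $\sigma'$ is $(d+1)$-good.\\

\noindent
{\bf (Step 1)} $\sigma'$ satisfies $T(d_2,d_2)$ and $S((1+4\ep)d-2)$.

The form $S_l(ab)$ and the bracket-free part of $T_{ij}(a,b)$ are sums of terms $e_{i'}(Pa\cdot Qb)$. Let $J$ be a power of the ideal $(p_1,\dots,p_n)$ so high that $Pq\in\sum_kp_kD$ for all these $P$ and all $q\in J$. Let $q$ be one of the polynomials $q_1,\dots,q_n\in J$ used in (\ref{div}). After substituting $qa$ for $a$, the terms above become sums of terms $e_{i'}(p_k\cdot P'a\cdot Qb)$. We replace each of them by $\Pi_{i'k}(P'a,Qb)$. This turns $S_l(qab)$ and $T_{ij}(qa,b)$ into identities lying in $\F\otimes\F$, that is, into lifts of elements of $\K$.

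For $a,b\in R_{d_2}$, the values of the new forms for $\sigma$ equal the values of the old forms for $\sigma'$. This follows from (\ref{new}) and from $\sigma'=\sigma$ on $R_{0.9d}$. By Proposition \ref{persist} we get
$$S_l^{\sigma'}(qab)=0,\qquad T_{ij}^{\sigma'}(qa,b)=0\qquad(a,b\in R_{d_2}).$$
A remainder $r$ in (\ref{div}) has bounded degree. So $S_l(r)$ and $T_{ij}(r,b)$ take the same values for $\sigma'$ as for $\sigma$, namely zero. Step 1 now follows from (\ref{div}).\\

\noindent
{\bf (Step 2)} $\sigma'$ satisfies $T(\ep d,(1+\ep)d)$.

Let $a\in R_{\ep d}$. We divide the second argument $b$ by $p_1,\dots,p_n$. The remainder is covered by Step 1, so we may assume that $b=p_kb'b''$ with $b',b''$ of degree at most $(1+\ep)d/2+1$. Write $\Pi_{jk}=\sum f_s\otimes g_s$. By (\ref{new}) we have $\sigma'_j(b)=\Pi_{jk}^{\sigma'}(b',b'')$. The Jacobi identity then shows that $T_{ij}^{\sigma'}(a,b)$ is the value for $\sigma'$ of the identity
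$$\sum_s\big[[e_i(a),f_s(b')],g_s(b'')\big]+\sum_s\big[f_s(b'),[e_i(a),g_s(b'')]\big]-\sum_\alpha f_{ij\alpha}(\partial^\alpha a\cdot p_kb'b'').$$
The variables on either side of any bracket have total degree at most $(1/2+3\ep/2)d+1$. All three together have degree at most $(1+2\ep)d+2$. The value therefore vanishes by Step 1 and Lemma \ref{rewrite}.\\

\noindent
{\bf (Step 3)} $T_{ij}^{\sigma'}(a,b)=0$ whenever $\deg a+\deg b\le d+1$.

Put $\G^1=\G$ and $\G^{l+1}=[\G,\G^l]$. By (\ref{perfect}), Lemma \ref{compare} and induction, $\G\preceq\G^l$ for all $l$. Let $k=\lceil2/\ep\rceil$, and choose a cofinite ideal $J$ with $\varphi_iJ\subset\G^k$ for all $i$. We divide $a$ as in (\ref{div}). The remainder is covered by Step 2. So we may replace $a$ by $qa_1\cdots a_k$, where $q$ is one of $n$ fixed elements of $J$ and
$$\deg a_\nu\le\ep d/2+2,\qquad\sum_\nu\deg a_\nu+\deg b\le d+1.$$
Iterating (\ref{split}), we obtain an identity
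$$e_i(qa_1\cdots a_k)-\sum_s[f_{s1}(a_1),[f_{s2}(a_2),[\,\dots,f_{sk}(a_k)]\dots]].$$
The left side of each bracket involves a single $a_\nu$. By Steps 1 and 2 and Lemma \ref{rewrite}, this identity holds for $\sigma'$ on our arguments. Hence $\mathrm{ad}\,\sigma_i'(qa_1\cdots a_k)$ is a fixed linear combination of products of the operators $\mathrm{ad}\,f_{s\nu}^{\sigma'}(a_\nu)$. Substituting it, we express $T_{ij}^{\sigma'}(qa_1\cdots a_k,b)$ as the value of an identity in $a_1,\dots,a_k,b$. Again the left side of each bracket involves a single $a_\nu$, so this value vanishes for the same reason.

Only finitely many forms were used in the three steps, and they do not depend on $d$. Thus one bound on $d$ suffices for the whole argument.
\qed

\vspace{4mm}

{\em Proof of Theorem \ref{fp}}\\
By Lemma \ref{reduce} and Proposition \ref{crit}, the spaces $\varphi_i(R_e)$ generate $L$ for some $e$. Let $\mathfrak F$ be the free Lie algebra on $R_e^{\oplus m}$, with its surjection onto $L$. Choose linear lifts $\sigma_i:R\to\mathfrak F$ of $\varphi_i$ which restrict on $R_e$ to the inclusion of the $i$-th summand. Fix an integer $d$ beyond the bound of Proposition \ref{extend}, with $0.9d\ge e$. Let $\mathfrak L$ be the quotient of $\mathfrak F$ by the relations saying that $\sigma$ is $d$-good. Then $\mathfrak L$ is finitely presented, and we have a surjection $\pi:\mathfrak L\to L$.

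We apply Proposition \ref{extend} successively for $d,d+1,\dots$. The resulting systems stabilize on each $R_p$. Their limit $\rho$ satisfies all the basic identities, agrees with $\sigma$ on $R_e$, and has $\pi\rho_i=\varphi_i$. By the identities $T_{ij}$, the space $\sum_i\rho_i(R)$ is a Lie subalgebra. It contains the generators, so it equals $\mathfrak L$. By the identities $S_l$, the map $f\mapsto f^\rho(1)$ factors through $h(\G)$. We obtain surjections
$$h(\G)\to\mathfrak L\xrightarrow{\ \pi\ }L$$
whose composite is evaluation at $1$. By Definition \ref{adm} (b), the kernel of $\pi$ is finite-dimensional. Adding a basis of it to the relations, we get a finite presentation of $L$.
\qed

\vspace{4mm}

{\em Proof of Theorem \ref{main}}\\
The model $\Diff(A)$ is admissible. The symplectic leaves give (a), and $h(\Diff(A))=A$ gives (b).
\qed

\vspace{4mm}

{\em Proof of Theorem \ref{cartan}}\\
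Put $A=\mathcal O(X)$. We use that the algebraic de Rham cohomology of $X$ is finite-dimensional.\\

\noindent
Case (I): a symplectic form.\\
The Hamiltonian vector fields form the quotient of $A$ by the locally constant functions. This Lie algebra is finitely presented by Theorem \ref{main}. It is an ideal of codimension $\dim H^1_{dR}(X)$ in the Lie algebra of symplectic vector fields.\\

\noindent
Case (II): a contact distribution $H\subset T_X$.\\
Let $\Lambda$ be the module of sections of $T_X/H$. The projection identifies the contact vector fields with $\Lambda$, and its inverse $u\mapsto\xi_u$ is a differential operator of order one. Thus $\Lambda$ is a local Lie algebra with anchor $\xi$. As the 1-jet of $u$ at a point varies, $\xi_u$ takes all values in the tangent space. Hence $\Diff(\Lambda)$ is admissible.\\

\noindent
Case (III): a volume form $\omega$.\\
Let $\ell=\dim X$. For $\ell\le1$ the Lie algebra is finite-dimensional, so we assume $\ell\ge2$. Define $\delta:\Omega^{\ell-2}(X)\to\mathrm{Der}(A)$ by $\iota_{\delta\eta}\omega=d\eta$, and let $L$ be its image. For volume preserving $\xi,\xi'$ we have
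\begin{equation}\label{vol}
[\xi,\xi']=\delta(\iota_\xi\iota_{\xi'}\omega).
\end{equation}
So $L$ is an ideal of the Lie algebra in question, of codimension $\dim H^{\ell-1}_{dR}(X)$. It suffices to show that $L$ is finitely presented.

We take $\Lambda=\mathrm{Der}(A)$ with the identity as anchor, and $\G=\delta\circ\Diff(\Omega^{\ell-2}(X))$. By (\ref{vol}), this is a model of $L$. If $a(t)=0$, then $d(a\eta)=da\wedge\eta$ at $t$. These covectors span $\bigwedge^{\ell-1}T_t^*X$, which gives (a). For $\zeta\in\Omega^{\ell-3}(X)$, the operator $a\mapsto d(a\zeta)$ is killed by composition with $\delta$ and has the value $d\zeta$ at $1$. Therefore $h(\G)$ is a quotient of $\Omega^{\ell-2}(X)/d\Omega^{\ell-3}(X)$. The kernel of $h(\G)\to L$ is then a quotient of $H^{\ell-2}_{dR}(X)$, which gives (b). Theorem \ref{fp} applies.
\qed

\end{document}
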